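\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}\newcommand{\cH}{\mathcal H}
\newcommand{\fo}{\mathfrak o}\newcommand{\Sig}{\Sigma}
\newcommand{\bw}{\boldsymbol w}\newcommand{\bp}{\boldsymbol p}

\title{Relative invariants of real nodal del Pezzo surfaces\\ as degrees of evaluation maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Itenberg, Kharlamov and Shustin proved that a signed count of real rational curves everywhere tangent to the $(-2)$-curve of a real nodal del Pezzo surface is independent of the point constraints and invariant under deformation. We give a short proof that does not classify the degenerations of these curves. The count is the degree of an evaluation map, and one inequality shows that this map can be oriented away from codimension two in the target. For surfaces of degree one, the proof also yields a correction to the original statement.
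\end{abstract}

\noindent{\bf MSC-2020 classification:} Primary 14N10, Secondary 14J26, 14P05

\begin{flushright}
{\it Tous les chemins m\`enent \`a Rome.}\\ -- Proverbe
\end{flushright}

\tableofcontents

\section*{Introduction}

Welschinger \cite{W1} showed that the real rational curves through a real configuration of points, counted with suitable signs, give a number independent of the configuration. Itenberg, Kharlamov and Shustin \cite{IKS} found a relative version for a real nodal del Pezzo surface with $(-2)$-curve $E$. They count the curves that touch $E$ wherever they meet it, extending a result of \cite{IKS2} on curves disjoint from $E$. Their proof lists all degenerations of codimension one and treats the resulting bifurcations one at a time. It then does the same for degenerations of the surface. We know of no other proof.

Our proof needs neither list. The counted curves are immersions into the orbifold obtained by taking a square root of $E$. Stable maps to this orbifold form a compact space, cut out by the expected number of equations. The evaluation map therefore has a degree as soon as it is oriented, however bad its special fibres are. To orient it, we only need that no side of a node carry too many marked points, and a dimension estimate gives this. The orientation is topological, so it can be checked on three local models. Deformations of the surface are handled by the same argument and a flop.

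Several ideas are borrowed. The interpretation of absolute Welschinger invariants as degrees is due to Solomon \cite{So} and Cho \cite{Cho}; see \cite{KLSW} for an algebraic version. Our condition on nodes is the analogue of a restriction used in \cite{So}. Root stacks were introduced into tangency problems by Cadman \cite{Ca}. Intersections of a disc with the real locus serve as a sign in \cite{W2}. Lemma \ref{degree} is a form of the global chart construction (cf.\ \cite{Si}), and Lemma \ref{curve} is the usual normal sheaf estimate (cf.\ \cite{CH}). The first half of Lemma \ref{walls} follows the proof of \cite[Proposition 2.10]{IKS}. No result of \cite{IKS} is assumed.

We reprove the invariance statements \cite[Theorems 1.4--1.7]{IKS}, with two changes. When there are no point constraints, genericity is imposed on the surface. Also, one of the three cases allowed there in degree one is false as printed, and Theorem \ref{t4} gives a corrected form.

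Section \ref{s1} states the results. Section \ref{s2} contains the dimension estimate and Section \ref{s3} the orientation. The theorems are proved in Sections \ref{s4}--\ref{s6}, and Section \ref{s7} gives the counterexample.

\section{Main results}\label{s1}

\subsection{Counting rules}

We keep the terminology of \cite{IKS}. An {\it nDP-pair} $(\Sig,E)$ consists of a smooth projective rational surface of degree $K^2>0$ and a smooth rational curve $E$ with $E^2=-2$. It is {\it uninodal} if $KA<0$ for every irreducible curve $A\ne E$. A uninodal pair of degree one has a unique $(-1)$-curve $E_0\in|-K-E|$ (Lemma \ref{nef}), and is called {\it tangential} if $E_0$ is tangent to $E$. Put
$$c(A)=-KA-EA/2 .$$

Let $(\Sig,E)$ be real and uninodal. Fix the following data.
\begin{itemize}
\item A component $F$ of $\R\Sig$ which is either divided by $\R E$ into two open parts $F^\pm$, or disjoint from $\R E$. In the latter case $F^+=F$ and $F^-=\emptyset$.
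\item A conjugation-invariant class $\varphi\in H_2(\Sig\setminus F;\Z/2)$.
\item A real class $D$, which is a sum of irreducible curves other than $E$, such that $DE$ is even, $r=c(D)-1\ge0$, and $D$ is primitive if $D^2\le0$.
\item An integer $m$ with $0\le 2m\le r$.
\end{itemize}
Let $\cP$ be the space of $r$-tuples $\bw$ of distinct points, formed by $m$ conjugate pairs and $r-2m$ points of $F^+$. It is a connected manifold.

A {\it counted curve} is a real map $g:\PP^1\to\Sig$ of class $D$ that takes $r$ marked points to $\bw$ and $\R P^1$ into $F$. It must be birational onto its image and immersed outside $E$, and $g^*E$ must consist of $DE/2$ distinct double points. At a real point of the image, let $\mathrm s$ be the sum of the intersection numbers of the pairs of conjugate branches, and $\mathrm{ns}$ the same sum for the pairs of distinct real branches. Write $\mathrm s^\pm$ and $\mathrm{ns}^\pm$ for the totals over $F^\pm$, and $C_{1/2}$ for the image of a half of $\PP^1\setminus\R P^1$. Set
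$$\mu(g)=(-1)^{\mathrm s^++\mathrm{ns}^-+\varphi\cdot C_{1/2}},\qquad RW(D,\bw)=\sum_g\mu(g),$$
where the sum is over the isomorphism classes of counted curves.

\subsection{Invariance statements}

The first three theorems assume that
$$K^2\ge2,\quad\text{or}\quad DE=0,\quad\text{or}\quad DE=2\text{ and the pair is not tangential.}\eqno(*)$$

\begin{theorem}\label{t1}
If $(*)$ holds and $r>0$, then $RW(D,\bw)$ is the same for all generic $\bw\in\cP$.
\end{theorem}

\begin{theorem}\label{t2}
Suppose also that $r=2m$, and that $D$ is not of the form $A+\bar A$ for an irreducible rational curve $A$ with $AE$ odd. Then the curves with $g(\R P^1)\subset\overline{F^+}$ and those with $g(\R P^1)\subset\overline{F^-}$ make separately invariant contributions to $RW$.
\end{theorem}

Two sets of data are {\it deformation equivalent} if they are connected by a chain of real analytic families of nDP-pairs, along which $F$, $F^+$, $\varphi$ and $D$ are transported. The intermediate pairs need not be uninodal.

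\begin{theorem}\label{t3}
Deformation equivalent data satisfying $(*)$ have the same number $RW$.
\end{theorem}

For $r=0$ there are no points to choose, and we require the empty configuration to be regular on both pairs, in the sense of Section \ref{fibres}. Without this, a counted conic could break into two lines meeting on $E$ while the pair stays uninodal.

\begin{theorem}\label{t4}
Let $K^2=1$, $F\cap(E\cup E_0)=\emptyset$, $r>0$ and $D\ne-4K-2E$. Then $RW(D,\bw)$ is the same for all generic $\bw\in\cP$, and for deformation equivalent data on non-tangential pairs. If $\Sig$ is tangential and $\Sig'$ is a small non-tangential real deformation of it, then
\begin{equation}\label{tang}
RW_{\Sig'}(D)=\sum_{0\le j\le DE/4}(-1)^{j\,\varphi\cdot E_0}\binom{DE_0/2+j}{j}RW_\Sig(D-2jE_0).
\end{equation}
\end{theorem}

The exclusion of $-4K-2E$ and the terms with $j>0$ are absent from \cite{IKS}.

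\section{Families of rational curves}\label{s2}

\subsection{The moduli space}\label{moduli}

Let $X$ be the square root stack of $\Sig$ along $E$. Over a chart $(x,y)$ with $E=\{y=0\}$, it is the quotient of the $(x,z)$-plane by $z\mapsto-z$, where $y=z^2$. A map to $X$ is a map to $\Sig$ together with a square root of the pull-back of $\cO(E)$ and of its canonical section. The degree of $T_X$ on a curve $A$ is $c(A)$. A map $g:\PP^1\to\Sig$ with image not in $E$ lifts to $X$ exactly when $g^*E$ is even, and the lift is unique. Counted curves lift to immersions.

Let $B$ be the variety of $r$-tuples of distinct points of $\Sig\setminus E$. Let $M\to B$ be the stack of twisted stable maps $f:(C,\bp)\to X$ of genus $0$ and class $D$, with $r$ ordinary marked points and $f(\bp)\in B$. Conjugation acts on both, exchanging the points in each of the first $m$ pairs.

A node of $C$ cuts it into two {\it sides}. If these have odd degree on $E$, the node is {\it twisted}, with chart $\{uv=0\}/\pm1$. Otherwise it is an ordinary node. On a component not mapped into $E$, the twisted nodes are the points of odd multiplicity in $f^*E$. For a subcurve $H$ we write $c(H)$ for $c(f_*H)$.

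We use three general facts on twisted stable maps to a smooth quotient stack.
\begin{itemize}
\item $M$ is a Deligne--Mumford stack, proper over $B$, with quasi-projective coarse space \cite{AV}.
\item $M$ is a quotient stack \cite{AGOT}. Hence it is a closed substack of a smooth separated Deligne--Mumford quotient stack with quasi-projective coarse space \cite[Theorem 5.3]{Kr}. This holds over $\R$ as well.
\item Twisted curves have unobstructed deformations, which smooth the nodes independently \cite{Ol}. The stack $M$ has a perfect obstruction theory, whose tangent complex is the cone of $R\mathrm{Hom}(\Omega_C(\bp),\cO_C)\to R\Gamma(T)$, where $T=f^*T_X$ \cite[Section 4.5]{AGV}.
\end{itemize}
The virtual dimension is $c(D)-1+r=\dim B$. The relative tangent complex over $B$ has determinant
$$\Lambda=\det R\Gamma(T(-\bp))\otimes\det R\mathrm{Hom}(\Omega_C(\bp),\cO_C)^{-1}.$$
Put $N=\det T\otimes\omega_C$, so that $\deg N(-\bp)=-1$. If $f$ is an immersion, $N$ is its normal bundle and the relative tangent complex is $R\Gamma(N(-\bp))$. It is acyclic if $C$ is smooth.

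\subsection{The dimension estimate}

For use in Section \ref{s5}, the three lemmas below assume only the following, unless stated otherwise.
\begin{itemize}
\item[$(\dagger)$] $-K$ is nef, $K^2>0$, $E$ is a $(-2)$-curve or a chain of two such curves, and $EA\le0$ for every $(-2)$-curve $A$.
\end{itemize}
``General'' means outside a proper Zariski closed set, which may depend on data fixed earlier.

\begin{lemma}\label{nef}
Every irreducible curve $A$ satisfies $(K+E)A\le0$, with one exception: when $K^2=1$, there is a $(-1)$-curve $E_0\in|-K-E|$, with $EE_0=2$ and $c(E_0)=0$. Thus $c(A)\ge0$. On a uninodal pair, $c(A)>0$ unless $A=E_0$.
\end{lemma}

\begin{proof}
By Riemann--Roch, $-K-E$ is effective. If $(K+E)A>0$, then $A^2<0$, so $A$ is a $(-1)$-curve with $AE\ge2$. Now $(A+E)^2\ge1$ and $-K(A+E)=1$, and the Hodge index theorem gives $K^2=1$ and $A+E=-K$. If $K^2=1$, such a curve exists because $(K+E)^2<0$. Finally, $2c(A)=-KA-(K+E)A$.
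\end{proof}

\begin{lemma}\label{curve}
Let a non-constant map $g:\PP^1\to\Sig$ pass through $n\ge1$ general points, and let $g^*E$ have $o$ points of odd multiplicity. Then
$$n\le c(g)+o/2-1 .$$
Suppose that equality holds and $E$ is smooth. Then:
\begin{itemize}
\item[(a)] $g$ is an immersion outside $E$, and $g^*E$ has multiplicities at most $2$;
\item[(b)] $g$ avoids any given finite set and is transversal to any given curve other than $E$;
\item[(c)] if $o=0$ and $n\ge2$, then $g$ is an embedding near $g^{-1}(E)$.
\end{itemize}
\end{lemma}

\begin{proof}
Divide the space of $n$-pointed maps into smooth strata on which the contact orders and incidences in the statement are constant. By generic smoothness, the stratum of $g$ maps submersively to $\Sig^n$ at $g$. It therefore has a tangent vector $v\in H^0(g^*T_\Sig)$ that fixes $n-1$ of the points and moves the last one off the tangent line of its branch. Then $v\wedge dg$ is a nonzero section of a line bundle of degree $-Kg-2$, and it vanishes at the $n-1$ fixed points.

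At a point of contact order $k$ with $E=\{y=0\}$, choose a parameter $\zeta$ with $y=\zeta^k$ throughout the stratum. There $v\wedge dg=k\zeta^{k-1}\dot x$. At a node of $E$ the order of vanishing is also at least $k-1$, since $v$ is locally a logarithmic field modulo $dg$. As $k-1\ge\lfloor k/2\rfloor$, we obtain
$$n-1+(Eg-o)/2\le-Kg-2 .$$
This is the inequality. Any failure of (a) or (b) gives one more zero.

In case (c), the sections $v\wedge dg$, for all $v$ tangent to the stratum, take arbitrary values at the $n$ points. After removing the contact points they thus form a complete linear system of degree $n-1\ge1$, which is very ample. Near a contact point its sections are the functions $\dot x$. If two contact points had the same image throughout the stratum, $\dot x$ would always take equal values at them. If a branch were singular, $d\dot x/d\zeta$ would always vanish there. Both contradict very ampleness.
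\end{proof}

\begin{lemma}\label{side}
Let $f\in M$, and let $H$ be $C$ or a side of a node. Put $\delta=1$ if $H$ is a side of a twisted node, and $\delta=0$ otherwise. If $f(H)$ passes through $n\ge1$ general points, then
\begin{equation}\label{main}
n\le c(H)+\delta/2-1 .
\end{equation}
On a uninodal pair, moreover:
\begin{itemize}
\item[(a)] the multiplicity of $E$ in $f_*H$ may be subtracted from the right-hand side;
\item[(b)] if \eqref{main} is an equality, one component passes through all $n$ points and attains equality in Lemma \ref{curve}, the others have $c=0$, and no node inside $H$ is twisted.
\end{itemize}
\end{lemma}

\begin{proof}
The curve $H$ is not contracted, since $f$ is stable and the marked points have distinct images. Assign each of the $n$ points to a non-constant component through it. Let the component $C_j$ receive $n_j$ points and contain $o_j$ twisted nodes of $C$. Cut $H$ at its ordinary nodes, and call the pieces clusters. In a cluster that has received points, every component satisfies
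\begin{equation}\label{comp}
n_j\le c(C_j)+o_j/2-1 .
\end{equation}
For $n_j>0$ this is Lemma \ref{curve}. For $n_j=0$ the cluster is reducible, so $o_j>0$; since $o_j\equiv EC_j\bmod2$, the number $c(C_j)+o_j/2$ is a positive integer.

A cluster has one more component than it has inner nodes, so summing \eqref{comp} gives \eqref{main} for that cluster. Adding these inequalities, and $0\le c$ for the remaining clusters, gives \eqref{main} for $H$. A component covering $E$ with degree $a_j$ has $n_j=0$, $c(C_j)=a_j$ and $o_j$ even. It leaves a slack of at least $a_j$, which proves (a).

In case (b), a single cluster receives all the points and contains the twisted node bounding $H$, if any. All its components attain equality in \eqref{comp}, and the other clusters have $c=0$. By Lemmas \ref{nef} and \ref{curve}, every non-constant component has only finitely many possible images once its own points are fixed. By (a), none of these images is $E$.

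Suppose that a component $C_1$ with $n_1>0$ contains a twisted inner node of $H$. Its image lies on $E$ and, by stability, on the image of another non-constant component. So $f(C_1)$ meets a finite set independent of its $n_1$ points, contrary to Lemma \ref{curve}(b). Hence the cluster is $C_1$. The other components are contracted or cover $E_0$. They have even degree on $E$, so no inner node is twisted.
\end{proof}

\subsection{Codimension zero and codimension one}\label{fibres}

Here the pair is uninodal. Call $\bw\in B$ {\it regular} if every map over it has smooth source, is birational onto its image and immersed outside $E$, has $DE/2$ distinct contact points, and, unless $r=1$, has image smooth along $E$. This is an open condition, also when the pair varies.

\begin{proposition}\label{regular}
If $(*)$ holds and $r>0$, a general $\bw$ is regular. If $r=1$, the maps over it have at most one contact point.
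\end{proposition}

\begin{proof}
Lemma \ref{side}(b) applies to $H=C$. A component covering $E_0$ with degree $k$ contributes $2k$ to $DE$. As there are no twisted nodes, $k$ is even unless the pair is tangential. So $(*)$ excludes such components, and stability then excludes contracted ones. Thus $C$ is smooth, and Lemma \ref{curve} gives all of regularity except birationality.

Suppose that $f$ is a $d$-fold cover, $d\ge2$, of a map of class $D'$ with $o'$ odd contact points. Lemmas \ref{curve} and \ref{nef} give
\begin{equation}\label{cover}
d\,c(D')-1=r\le c(D')+o'/2-1\le c(D')+ED'/2-1\le2c(D')-1 .
\end{equation}
Hence $d=2$ and $o'=ED'=r+1$. The cover branches at these $o'$ points, so $r=1$ and $DE=4$.

It remains to exclude $r=1$, $DE\ge4$ when $K^2\ge2$. In that case $(K+E)D=0$ and $KD=-4$ by Lemma \ref{nef}. Since $(K+E)^2\ge0$, the Hodge index theorem gives $D^2\le0$. So $D$ is primitive and $f$ is birational. But then adjunction gives $D^2\ge2$.
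\end{proof}

Call $f\in M$ {\it balanced} if each side $H$ of each ordinary node carries at most $c(H)$ marked points. Equivalently, $N(-\bp)$ has degrees $0$ and $-1$ on the two sides. Unbalanced maps form a closed substack.

\begin{proposition}\label{balanced}
The image in $B$ of the unbalanced maps has codimension at least two, apart from the hypersurfaces $\{w_i\in E_0\}$ when $K^2=1$.
\end{proposition}

\begin{proof}
An irreducible hypersurface of $B$ dominates $\Sig^{r-1}$ under one of the projections forgetting a point. At its general point, all but one of the $w_i$ are therefore general. By Lemma \ref{side}, a side with $n\ge2$ marked points has $n-1\le c(H)-1$. So an offending side has one marked point and $c(H)=0$, and it maps onto $E_0$.
\end{proof}

\section{Degree and orientation}\label{s3}

\subsection{The degree}

Where the relative tangent complex is acyclic, $M\to B$ is \'etale and $\Lambda$ has a canonical generator. At a real point of this kind, an orientation of $\Lambda$ is the same as a sign.

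\begin{lemma}\label{degree}
Let $W\subset\R B$ be open and connected. Let $M'$ be an open and closed subset of the real points of $M$ over $W$, and let $\Lambda$ be oriented over $M'$. Consider the fibres of $M'\to W$ whose points all have acyclic relative tangent complex and no automorphisms. The sum of the signs is the same in all these fibres.
\end{lemma}

\begin{proof}
Embed $M$, with ideal $I$, in a smooth real stack $U$ as in Section \ref{moduli}. Replacing $U$ by $U\times B$, we may assume that $U$ is smooth over $B$. Deleting a divisor without real points, given by a sum of squares, makes the coarse space of $U$ affine. Vector bundles on $U$ and $M$ are then projective objects. Hence the obstruction theory is represented by a complex $[V^*\to\Omega_U|_M]$, where $V$ is a vector bundle with a surjection $V^*\to I/I^2$.

The bundle $V$ is a summand of the restriction of a bundle $V_1$ on $U$. Lift the projector to an endomorphism of $V_1$. Its spectral projector extends $V$ to an analytic neighbourhood of $M$. Lift the surjection to a section of $I\cdot V_1$ and project it to a section $\kappa$ of $V$. By Nakayama's lemma, $M$ is the zero locus of $\kappa$ in this neighbourhood.

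We have $\Lambda=\det T_{U/B}\otimes\det V^*$, and its orientation extends to a neighbourhood of $M'$ in the orbifold $\R U$. Join two given points of $W$ by a path. Take a Thom form $\theta$ of $V$ with support so thin that $\kappa^*\theta$ has compact support in this neighbourhood over the path. By Stokes' theorem, the integral of $\kappa^*\theta$ over the fibre is constant along the path. At the two ends $\kappa$ is transversal, and the integral is the sum of the signs.
\end{proof}

\subsection{The orientation}

Let $f$ be a real point of $M$. Then $\R C\ne\emptyset$: either there is a real marked point, or $\deg T=2m+1$ is odd, which is impossible for a real bundle on a curve without real points. The set $\R C$ is connected because $C$ is a tree. So the condition $f(\R C)\subset F$ defines an open and closed set $M_F$ of real points.

For $f\in M_F$, a real node with real branches is ordinary. Indeed, each side $H$ is real, and $EH\equiv\R E\cdot\R H\equiv0\bmod2$ because $\R E$ divides or misses $F$. A solitary node is twisted, since its sides are conjugate and $2c(H)=2m+1$.

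Near $F\cap\R E$, choose the chart so that $F^+=\{y>0\}$. Conjugation has two lifts $(x,z)\mapsto(\bar x,\pm\bar z)$, whose fixed planes cover $\overline{F^\pm}$. They define closed suborbifolds $\cF^\pm\subset X$ of real codimension two. If $F$ misses $E$, put $\cF^+=F$. An equivariant map from a smooth curve uses the same lift all along the circle $\R C$, so it takes $\R C$ to a definite $\cF^\epsilon$.

\begin{proposition}\label{orient}
Over the balanced maps in $M_F$, the line bundle $\Lambda$ has an orientation for which every curve $g$ over a regular configuration has sign $\mu(g)$.
\end{proposition}

\begin{proof}
The line $\Lambda$ depends only on $(C,\bp,T)$. We orient it for more flexible objects: $f:C\to X$ is only continuous and equivariant, of class $D$, with $f(\R C)\subset F$, and $T$ is a real holomorphic bundle identified topologically with $f^*T_X$. The orientation will not change under homotopies of $f$. We may also change the holomorphic structure of $T$ away from the nodes. These structures form an affine space, so the orientations of their determinant lines are canonically identified.

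Suppose that a real holomorphic map $\sigma:TC\to T$ gives an exact sequence
\begin{equation}\label{koszul}
0\to N^{-1}\to T^*\xrightarrow{\ \sigma^*\ }\Omega_C\to0 .
\end{equation}
Then $\Lambda=\det R\Gamma(N(-\bp))$. At a twisted node, exactness on invariant sections suffices, by Serre duality and because $\omega_C$ has trivial character there. If $N(-\bp)$ is acyclic, we obtain an orientation $\fo_\sigma$ of $\Lambda$.

\smallskip
{\it Step 1: smooth curves.} A {\it framing} is a real monomorphism $\sigma:TC\to T$ along $\R C$. Since $\C^2\setminus0$ is $2$-connected, it extends equivariantly to a monomorphism over $C$, uniquely up to homotopy. The holomorphic structures making $\sigma$ holomorphic form a nonempty convex set. As $N(-\bp)\cong\cO(-1)$, the orientation $\fo_\sigma$ is defined.

Push the boundary of $C_{1/2}$ off $\cF^\epsilon$ in the direction $i\sigma(e)$, where $e$ is the positive tangent vector of the boundary. Let $\lambda\in\Z/2$ be the intersection number of the resulting disc with $\cF^\epsilon$, computed in the orbifold charts. Put
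$$\nu=\lambda+\varphi\cdot C_{1/2}+\begin{cases}0,&\epsilon=+,\\ [\R\Sig\setminus F]\cdot C_{1/2}+p_a(D),&\epsilon=-.\end{cases}$$
By symmetry, no term depends on the choice of the half. Define
$$\fo=(-1)^\nu\,\fo_\sigma .$$

This is independent of the framing. Indeed, two framings are joined by a homotopy $\sigma_t$ with finitely many zeros, each of the form $\sigma_t(\partial_\zeta)=(\zeta,t)$ in a real holomorphic frame. At such a moment the pushed boundary crosses $\cF^\epsilon$ once, so $\lambda$ changes. Extend $\sigma_t$ over $C$ without further zeros, and make it holomorphic. The Koszul complex $TC\to T\to N$ then resolves the point $\zeta=t=0$. Twisting by $-\bp$ and taking cohomology identifies $\Lambda$ with the determinant of $[\R\xrightarrow{t}\R]$. Hence $\fo_\sigma$ changes too.

\smallskip
{\it Step 2: one node.} We show that $\fo$ extends across $t=0$ in a real family with a single node $uv=t$, assumed balanced if it is ordinary. After a homotopy, $f$ is given near the node by one of the two models below. Take $\sigma=df$ there, and extend it as in Step 1. It suffices to check that $\fo_\sigma$ is defined at $t=0$, so that it is continuous, and that $\nu$ is the same for both signs of $t$.

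{\it Real branches.} The model is $f=(u,v)$, in real coordinates at a point of $F^\epsilon$. Then \eqref{koszul} is the conormal sequence near the node. The bundle $N(-\bp)$ has degrees $0$ and $-1$ on the two components, so it is acyclic. The neck meets $F$ only along its real part and contributes nothing to $\nu$. Outside the neck, changing the sign of $t$ replaces a half of one component by its conjugate. This does not change $\nu$.

{\it Solitary node.} Here conjugation is $(u,v)\mapsto(\bar v,\bar u)$, and the model is
$$x=i(u^2-v^2),\qquad z=u+v .$$
At $t=0$, the invariant forms have the basis $u^{2k+1}du$, $v^{2k+1}dv$ ($k\ge0$), $u\,dv=-v\,du$. One checks on this basis that $\sigma^*$ maps $\C\,dx\oplus\cO^{\rm odd}dz$ isomorphically onto them. The invariant sections of $N^{-1}$ are the odd multiples of $(u-v)\,dx-2i(u^2+v^2)\,dz$, and these form a complement to $\C\,dx\oplus\cO^{\rm odd}dz$. So \eqref{koszul} is exact on invariant sections. The bundle $N(-\bp)$ has degree $-1/2$ on each component, and its sections vanish at the node. It has the cohomology of $\cO(-1)\oplus\cO(-1)$, so it is acyclic.

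The neck maps onto the conic $x^2+y^2=4ty$. It meets $F$ only along its real part, and $\epsilon$ is the sign of $t$. Let $A$ be the image of one component at $t=0$. It crosses $F$ transversally at the node, and we may assume that it misses $\R E$ elsewhere. The two values of $\lambda$ count its other intersections with $F^+$ and with $F^-$. So the two values of $\nu$ add up to
$$[\R\Sig]\cdot A+1+p_a(A+\bar A).$$
This is even, since $p_a(A+\bar A)\equiv A\bar A+1$ by adjunction, and $[\R\Sig]\cdot A\equiv A\bar A$ by Arnold's congruence \cite{Ar}.

\smallskip
{\it Step 3: arbitrary balanced maps.} Let $\Delta$ be the base of a real versal deformation of $(C,\bp,T)$. It is smooth and smooths the nodes independently, because bundles on curves are unobstructed. Extend $f$, and its identification with $T$, continuously and equivariantly over the family. Over $\R\Delta$, the curves with more than one node have codimension two. By Steps 1 and 2, $\fo$ extends uniquely to all of $\R\Delta$.

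The result depends on no choices, since versal families are induced from each other and two extensions of $f$ are homotopic near the central fibre. For the same reasons, the orientations at nearby points of $M_F$ are pulled back from $\R\Delta$. Thus $\fo$ is continuous on $M_F$.

\smallskip
{\it Step 4: the sign of a counted curve.} For $\sigma=df$, the orientation $\fo_\sigma$ is that of the canonical generator, so the sign is $(-1)^\nu$. No non-real point of $C$ maps to $F\cap\R E$, by regularity and, for $r=1$, by Proposition \ref{regular}. A non-real branch meets the real plane with the same parity as it meets its conjugate branch. Hence $\lambda=\mathrm s^\epsilon$.

If $\epsilon=+$, then $\mathrm{ns}^-=0$ and $(-1)^\nu=\mu$. If $\epsilon=-$, then $r$ is even, so all branches are smooth and no singular point lies on $E$. The genus formula gives
$$p_a(D)\equiv\mathrm s^++\mathrm s^-+\mathrm{ns}^-+[\R\Sig\setminus F]\cdot C_{1/2}\pmod2,$$
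and again $(-1)^\nu=\mu$.
\end{proof}

In particular, the curves over a regular configuration persist with their signs under a small real deformation of the pair and of the points.

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s4}

\subsection{Theorem \ref{t1} in degree at least two}

Let $W$ be $\cP\cap B$ with the image of the unbalanced maps removed. It is connected by Proposition \ref{balanced}. Orient $\Lambda$ over $W$ by Proposition \ref{orient}. By Proposition \ref{regular}, the sum of the signs in $M_F$ over a generic $\bw$ is $RW(D,\bw)$. By Lemma \ref{degree}, it does not depend on $\bw$. \qed

\subsection{Theorem \ref{t1} in degree one}

Suppose first that the pair is not tangential. The same proof applies once we deal with the unbalanced maps over a general point of $\{w_i\in E_0\}$.

The offending side $H$ covers $E_0$ and has no twisted nodes. Its degree over $E_0$ is therefore even, and $EH\ge4$. The other side $H'$ has $EH'\le-2$ and $c(H')=r+1\ge2$. Since $H'$ is connected, $f_*H'$ contains $E$ at least twice. For $r\ge2$ this contradicts Lemma \ref{side}(a), applied to the $r-1$ general points on $H'$. So $r=1$ and $D=2E+kE_0$. There are no twisted nodes, hence $k$ is even, and $DE\le2$ forces $f_*H=2E_0$ and $f_*H'=2E$.

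The maps of this type form a closed subset of $M$. It is also open. Indeed, a neighbourhood of $H'$ in $C$ has intersection number $-4+2=-2$ with $E$. The same holds for nearby maps, which must therefore still contain $E$ twice in that neighbourhood. The rest of such a map doubly covers $E_0$, so the node persists. We discard this subset, which does not meet the generic fibre.

If the pair is tangential, then $DE=0$. Deform it slightly to a non-tangential pair, as Lemma \ref{walls} below allows. This preserves the counts at any two given regular configurations. \qed

\subsection{Theorem \ref{t2}}

Remove from $W$ the configurations for which some choice of one point from each conjugate pair is not general in $\Sig^m$. These have real codimension two.

Suppose that a map over the remaining set has a solitary node. A side $H$ of it passes through $m=c(H)-1/2$ general points, so Lemma \ref{side}(b) applies. Covers of $E_0$ are excluded as in Proposition \ref{regular}. The main component is birational: a multiple cover of a class $D'$ would have odd degree $d\ge3$, and $d\,c(D')-1/2\le2c(D')-1$ as in \eqref{cover}. Thus $D=A+\bar A$ with $A=f(H)$, contrary to the hypothesis.

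So there are no solitary nodes, and $\epsilon$ is locally constant on $M_F$. Apply Lemma \ref{degree} to each of its two values. \qed

\section{Proof of Theorem \ref{t3}}\label{s5}

\begin{lemma}\label{walls}
Every real nDP-pair lies in a versal real algebraic family with smooth base $\cH$. A general path in $\R\cH$ consists of non-tangential uninodal pairs, except where it crosses transversally one of the following walls.
\begin{itemize}
\item[(i)] The pair is uninodal and tangential, and the tangency is destroyed to first order along the path.
\item[(ii)] There is exactly one irreducible curve $E'\ne E$ with $KE'\ge0$. It is a $(-2)$-curve with $EE'\le1$, and it does not extend to first order along the path. If $K^2=1$, the member of $|-K|$ containing $E$ is nodal.
\end{itemize}
\end{lemma}

\begin{proof}
By Riemann--Roch, $-K$ is big and $h^0(-K)\ge2$. Let $Z$ be the union of the irreducible curves $A$ with $KA\ge0$. They are orthogonal to the positive part of the Zariski decomposition of $-K$, so $Z$ is negative definite and $h^0(Z)=1$. Hence $h^1(\cO_Z)=h^0(K+Z)=0$. Thus $Z$ is a forest of smooth rational curves with normal crossings, and $A^2\le-2$ for each of them.

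By the Bogomolov--Sommese theorem \cite[Corollary 6.9]{EV}, $\Omega^1(\log Z)$ contains no big line bundle. By duality $H^2(T_\Sig(-\log Z))=0$, and likewise for $E$ in place of $Z$. So the Hilbert scheme $\cH$ of pairs, for a sufficiently ample real embedding, is smooth and versal. Moreover, the map
$$H^1(T_\Sig(-\log E))\to\bigoplus_{A\subset Z,\ A\ne E}H^1(\cO_A(A))$$
is onto. The locus where $Z$ persists therefore has codimension $\sum_{A\ne E}(-A^2-1)$. This gives (ii), except for its last sentence.

Now let $K^2=1$, with the pair uninodal or as in (ii). By Lemma \ref{nef}, the member $Y\supset E$ of $|-K|$ is $E+E_0$, or $E+E'+E_0$ if $EE'=1$. Put $Z'=E'$ if $EE'=0$, and $Z'=\emptyset$ otherwise. The sheaf $T_\Sig(-\log(Y\cup Z'))$ contains $T_\Sig(-\log Z')\otimes K$ with torsion quotient. The $H^2$ of this subsheaf is dual to $H^0(\Omega^1(\log Z'))=0$. So every local deformation of the singular points of $Y$ is induced by a deformation of $(\Sig,Y\cup Z')$. In particular, a tacnode or a triple point splits into nodes to first order, with all components kept. This proves the remaining claims.
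\end{proof}

By versality it suffices to work along a general path in $\R\cH$. The number $RW$ is locally constant on it, except possibly at finitely many points. These are the walls and, for $r=0$, the non-regular pairs, which form a proper analytic subset because the end pairs are regular. Cross such a point along a general real algebraic curve $(S,0)$. We obtain a smooth threefold $\mathfrak S\to S$ with a smooth divisor $\mathfrak E$.

The central fibre satisfies $(\dagger)$ unless $EE'=1$. In that case the circles $\R E$ and $\R E'$ cross exactly once. So $\R E$ does not divide its component, and $F$ misses $E\cup E'$. By Lemma \ref{walls}(ii), $E'$ has normal bundle $\cO(-1)^{\oplus2}$ in $\mathfrak S$. Flop it. The family remains smooth and real, with the same central surface. The divisor $\mathfrak E$ is blown up at one point, so it remains smooth and its central fibre becomes $E+E'$. Now $(\dagger)$ holds. The new family is projective near $0$, as $-3K-\mathfrak E$ is ample on the central fibre. The identification of the data $F,\varphi,D$ on the two sides of $0$ is unchanged, since it is also given by going around $0$ in the complex curve $S$.

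Let $X$ now be the square root stack of $\mathfrak S$ along $\mathfrak E$, which is smooth. Let $M$ and $B$ parametrize maps and configurations in the fibres. Lemma \ref{degree} applies as before.

Proposition \ref{orient} also holds, with $TC\oplus\cO$ in place of $TC$. Indeed, $T=f^*T_X$ now has rank three, and $\Lambda$ acquires the factor $\det R\Gamma(\cO(-\bp))^{-1}$. Near $\cF^\pm$ the map $X\to S$ is a submersion. We trivialize it there to define $\lambda$, and along $\R C$ we send the summand $\cO$ to a real lift of the coordinate field of $S$. The space of $2$-frames in $\C^3$ is again $2$-connected, the cokernel of $\sigma$ is again $N$, and the three local models only gain a trivial summand.

Choose a general $\bw\in\cP$ on the central fibre. By Lemmas \ref{nef} and \ref{side}, all maps over $\bw$ are balanced. The same then holds over a ball $W\subset\R B$ around $\bw$. This ball contains regular configurations on both sides of $0\in S$, and by Lemma \ref{degree} their counts are equal. \qed

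\section{Proof of Theorem \ref{t4}}\label{s6}

Configurations meeting $E_0$ now have codimension two in $\cP$, so unbalanced maps cause no trouble. The difficulty is that the generic fibre of $M$ contains maps with tails covering $E_0$. We remove them by taking a second root.

We may assume that $DE_0\ge0$, since otherwise there is nothing to count. Replace $X$ by its $q$-th root stack along $E_0$, with $q$ large and odd. Add $DE_0$ unordered orbifold marked points, at which the root of $\cO(E_0)$ has age $1/q$. The new target is smooth for a non-tangential pair and, by Lemma \ref{walls}, for the threefolds of Section \ref{s5}.

Section \ref{s3} still applies, for two reasons. First, the new marked points are never real, and the possible values of $\sigma$ at each of them form a connected set. So framings still extend uniquely up to homotopy. Second, a real node maps off $E_0$, so the number of new points on a side $H$ is congruent to $E_0H$ modulo $q$, and hence equal to it. Thus $N$ has the same degree on $H$ as before.

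Over a general $\bw$, Lemmas \ref{side}(b) and \ref{curve}(b) show that a map consists of a main component transversal to $E_0$ and of trees mapped into $E_0$. Suppose that such a tree has degree $k$ over $E_0$ and carries $h$ new points. The degree of the root on the tree gives $k+h\equiv1\bmod q$, so $k+h=1$. Stability forces $k=1$, which is possible only on a tangential pair.

If the main component is a multiple cover, then \eqref{cover} shows that it has class $2D'$, with $-KD'=ED'=2$. It misses $E_0$, so $D=2D'$. As $D$ is not primitive, $D'^2$ is positive, and it is even. Hence $(D'+E)^2\ge4$, while $-K(D'+E)=2$. The Hodge index theorem gives $D'=-2K-E$, which is the excluded class.

On a non-tangential pair the generic fibre of $M_F$ therefore consists of the counted curves. The arguments of Sections \ref{s4} and \ref{s5} give both invariance statements for such pairs.

Now let $\Sig$ be tangential and $\bw$ general. If $DE_0$ is odd, all the counts vanish. Otherwise, by the description above, a limit of counted curves on $\Sig'$ is a counted curve $C_1$ of class $D-2jE_0$, with copies of $E_0$ attached at $j$ of the $DE_0/2+j$ conjugate pairs of points of $C_1\cap E_0$.

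Conversely, such a map is an immersion into the original $X$. The bundle $N(-\bp)$ has degree $-1$ on each tail and $2j-1$ on $C_1$, so it is acyclic. The map therefore deforms uniquely to $\Sig'$. The tails cannot persist there, so we get a counted curve, of sign $(-1)^{j\,\varphi\cdot E_0}\mu(C_1)$. This proves \eqref{tang} with the numbers $RW_\Sig(D-2jE_0,\bw)$ on the right. For $j>0$ these classes meet $E_0$, so no multiple covers occur in them. Independence of $\bw$ follows by induction on $DE$. \qed

\section{Concluding remarks: lack of invariance for $D=-4K-2E$}\label{s7}

Keep the other hypotheses of Theorem \ref{t4}, and let the pair be non-tangential. Take $D=2D'$ with $D'=-2K-E$, so that $r=1$. Besides the counted curves, the generic fibre in Section \ref{s6} contains one pointed double cover of each real rational curve of $|D'|$ through $w$. The cover is branched at the two conjugate points on $E$, and is an immersion into $X$. A half of it covers a half of the image twice, so $\nu=0$. By Lemma \ref{degree},
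$$RW(D,w)+\#\{\text{real rational curves of }|D'|\text{ through }w\}$$
is independent of $w$.

The second term need not be constant. Take a general smooth real plane quartic with four ovals, one of which, $O$, is not convex. Let $\ell$ be a general real line that is tangent to another oval and misses $O$. Form the double plane whose real part covers the interiors of the ovals, and blow up the point of tangency. The result is a non-tangential uninodal pair of degree one, where $E$ lies over $\ell$ and $E_0$ is the exceptional curve. Both miss the sphere $F$ over the interior of $O$.

The rational curves of $|D'|$ are the preimages of the tangent lines of the quartic. The number of real tangent lines through a point changes by two when the point crosses an inflectional tangent of $O$. Hence $RW(D,w)$ changes by two, and the last case of \cite[Theorem 1.5]{IKS} fails for this class.

\end{document}
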